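\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{\bf The exact limit of two-color interference stabilization of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallest possible probability of ionization is found for two atomic levels coupled through the continuum by two laser pulses of given fluences. The minimum is taken over all envelopes, delays, and chirps, with the ac Stark shifts, the Fano parameter, and the non-interfering ionization channel included. It is expressed by elliptic integrals and proved to be global, and the pulses that attain it are given explicitly. With a strong second field the known scheme of coincident pulses gives the probability $(A+\eta A^2)/B$, where $A$ and $B$ are dimensionless fluences and $\eta$ is the relative strength of the non-interfering channel. The true minimum is asymptotically $\eta A^2/B$, and at $\eta=0$ it falls as $B^{-2}$. In an example for He, ionization is reduced from 6.5\% to 2.8\% at unchanged pulse energies. The same solution gives the exact maximum of population transfer through the continuum.
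\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two-color interference stabilization}

Ionization of an atom can be suppressed by a strong field if the field builds a superposition of bound states whose transitions to the continuum cancel each other. This effect, interference stabilization, was predicted for Rydberg levels in Ref.~\cite{Mov} and is reviewed in Ref.~\cite{Rev}.

Fedorov and Poluektov \cite{FP} extended it to two well separated levels $E_1$ and $E_2$ in a field of two frequencies, $E_1+\omega_1\approx E_2+\omega_2>0$. The atom starts at the level $E_1$, and the second field protects it from the first one. The protection is incomplete because the field $\omega_1$ also ionizes the level $E_2$, in a channel that interferes with nothing. For pulses of a common shape and a constant Raman detuning, these authors found the detuning at which one quasienergy level is narrowest. They showed that its width falls as the inverse ratio of the intensities. For He the resulting survival probability is 90\% or more with rectangular pulses and 70--75\% with smooth ones.

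This optimization involves two numbers, the detuning and the intensity ratio. It leaves open how much protection two pulses of given energies can provide.

\subsection{Continuum structures, delayed pulses, and optimal control}

The same system gives rise to laser-induced continuum structure \cite{Knight}. In metastable He, suppression of ionization by up to 70\% was observed, and the role of a pulse delay was studied \cite{Half,Yats}.

Pulse shaping in this system has been developed mainly for population transfer from $E_1$ to $E_2$. Carroll and Hioe \cite{CH} proposed the counterintuitive order of pulses, and the obstacles presented by a real continuum were pointed out in Ref.~\cite{Nak}. Vitanov and Stenholm \cite{VS} and Paspalakis, Protopapas, and Knight \cite{PPK} studied delayed pulses with a time-dependent detuning that maintains population trapping. A third laser was proposed for reducing the non-interfering losses \cite{UVS}. Numerical optimal control was applied by Buffa \cite{Buffa} and by Stefanatos and Paspalakis \cite{SP1}. The closest exact result known to us is that of Ref.~\cite{SP2}. In the present language it gives the optimal transfer when the Fano parameter, the detuning, and the non-interfering channel are all absent. We know of no exact optimum for the survival probability, or for transfer with these three effects present.

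Our proof uses a verification function, a standard device of control theory \cite{Krotov}. The idea of bounding a dissipative evolution by a weighted sum of squared amplitudes comes from the work of Khaneja, Glaser, and co-workers on spin relaxation \cite{ROPE,CROP}. Reference~\cite{CROP} also optimizes the phase between a coherent and a dissipative coupling. Here we find a variable weight that makes such a bound exact when both fluences are prescribed.

\subsection{The problem and the result}

Let the fluences of the two pulses be fixed, and let the two envelopes and the detuning be arbitrary functions of time. We find the largest probability $w_{res}$ for the atom to remain bound, or equivalently the smallest probability of ionization $w_i=1-w_{res}$.

The answer is Eq.~(\ref{main}), and the optimal fields are given by Eq.~(\ref{pulses}). The proof has three steps. Section~\ref{sec:bound} gives a bound valid for all pulses, Sec.~\ref{sec:shape} gives pulses that attain it, and Sec.~\ref{sec:opt} shows that the construction covers every pair of fluences. The remaining sections treat He, additional levels, and population transfer.

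\section{The main equations}

We use the model of Ref.~\cite{FP}, which rests on the rotating wave approximation and adiabatic elimination of the continuum. In atomic units the bound-state amplitudes obey
\begin{equation}
\begin{split}
i\dot C_1&=-\tfrac14\sum_{j=1,2}\alpha_1(\omega_j)I_j\,C_1-\tfrac14\alpha_{12}\sqrt{I_1I_2}\,C_2,\\
i\dot C_2&=\Big[\Delta-\tfrac14\sum_{j=1,2}\alpha_2(\omega_j)I_j\Big]C_2-\tfrac14\alpha_{12}\sqrt{I_1I_2}\,C_1 .
\end{split}
\label{model}
\end{equation}
Here $I_j(t)$ are the squared field amplitudes, $\alpha_i(\omega_j)$ and $\alpha_{12}$ are complex polarizabilities, and $\Delta=E_2+\omega_2-E_1-\omega_1$. A chirp makes $\Delta$ depend on time. The second field cannot ionize the lower level, so ${\rm Im}\,\alpha_1(\omega_2)=0$. Let us introduce
\begin{equation}
\Gamma_j=\tfrac12 I_j\,{\rm Im}\,\alpha_j(\omega_j),\quad
\eta=\frac{{\rm Im}\,\alpha_2(\omega_1)}{{\rm Im}\,\alpha_1(\omega_1)},\quad
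q+i\rho=\frac{\alpha_{12}}{\sqrt{{\rm Im}\,\alpha_1(\omega_1)\,{\rm Im}\,\alpha_2(\omega_2)}},\quad
\kappa=\rho^2+q^2,
\end{equation}
and the detuning of the Stark-shifted levels
\begin{equation}
D=\Delta-\tfrac14\sum_j I_j\,{\rm Re}\,[\alpha_2(\omega_j)-\alpha_1(\omega_j)].
\label{D}
\end{equation}
After a common phase is removed, Eqs.~(\ref{model}) become
\begin{equation}
\begin{split}
2\dot c_1&=-\Gamma_1c_1-(\rho-iq)\sqrt{\Gamma_1\Gamma_2}\,c_2,\\
2\dot c_2&=-(\Gamma_2+\eta\Gamma_1+2iD)c_2-(\rho-iq)\sqrt{\Gamma_1\Gamma_2}\,c_1 .
\end{split}
\label{eq}
\end{equation}
We assume $0\le\eta\le1$ and $0<\rho\le1$, with $q$ arbitrary. For two $s$ levels, as in Ref.~\cite{FP}, there is a single continuum, $\rho=1$, and $q$ is the Fano parameter. Values $\rho<1$ describe incomplete interference in several continua.

The controls are any integrable functions $\Gamma_1\ge0$, $\Gamma_2\ge0$, and $D$ on an interval $0\le t\le T$ of any length. The only constraints are the dimensionless fluences
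\begin{equation}
A=\int_0^T\Gamma_1\,dt>0,\qquad B=\int_0^T\Gamma_2\,dt>0 .
\label{AB}
\end{equation}
Initially $c_1=1$ and $c_2=0$, and $w_{res}=|c_1(T)|^2+|c_2(T)|^2$. Without the second field $w_{res}=e^{-A}$.

\section{Scaling effect}
\label{sec:scal}

Equations (\ref{eq}) and (\ref{AB}) keep their form under any increasing change of time $t\to t'$, provided that $\Gamma_1$, $\Gamma_2$, and $\Delta$ are multiplied by $dt/dt'$. This is a local form of the scaling noted in Ref.~\cite{FP}. It is therefore convenient to measure time by the accumulated fluence of the first field,
\begin{equation}
s(t)=\int_0^t\Gamma_1\,dt',\qquad 0\le s\le A .
\end{equation}
A subscript $s$ will denote a derivative with respect to this variable.

\section{Quasienergies and coincident pulses}

Let us first put the result of Ref.~\cite{FP} into a form suitable for comparison. In this section $\rho=1$. For $\Gamma_2=y\Gamma_1$ with constant $y=B/A$, the detuning of optimal narrowing found there is $D=-\frac q2(y-1+\eta)\Gamma_1$. Equations (\ref{eq}) then read
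\begin{equation}
2c_s=-[(1-iq)G+iq]\,c,\qquad
G(y)=\begin{pmatrix}1&\sqrt y\\ \sqrt y&y+\eta\end{pmatrix}.
\end{equation}
The quasienergy widths, in units of $\Gamma_1$, are the eigenvalues of $G$,
\begin{equation}
g_\pm(y)=\tfrac12\Big[1+y+\eta\mp\sqrt{(1+y+\eta)^2-4\eta}\,\Big].
\end{equation}
The eigenvectors are orthogonal, and hence
\begin{equation}
w_{res}^{(0)}=\frac{(g_--1)e^{-g_+A}+(1-g_+)e^{-g_-A}}{g_--g_+}.
\label{old}
\end{equation}
This holds for rectangular pulses, and also for coincident smooth pulses if the detuning follows the intensity. At fixed $A$ and $B\to\infty$,
\begin{equation}
w_i^{(0)}\simeq\frac AB+\frac{\eta A^2}{B}.
\label{oldas}
\end{equation}
The first term is the initial population of the broad quasienergy state. The second comes from the decay of the narrow one.

For arbitrary pulses Eqs.~(\ref{eq}) give $d\ln\|c\|^2/dt\le-\Gamma_1g_+(\Gamma_2/\Gamma_1)$, with the right side taken as zero where $\Gamma_1=0$. The function $g_+$ is convex and nonincreasing, so Jensen's inequality yields $w_{res}\le\exp[-Ag_+(B/A)]$. The narrow width of Ref.~\cite{FP} is thus the best decay exponent for very long pulses. At finite fluences this estimate leaves a gap, which we now close.

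\section{Probability of ionization for arbitrary pulses}
\label{sec:bound}

\subsection{Auxiliary functions}

For a parameter $\lambda>0$ and a variable $0\le\mu\le1$, let
\begin{equation}
\varphi(\mu)=\frac{\mu(1-\mu)}{\lambda+\mu},\qquad f(\mu)=(1-\eta)\mu+\rho^2\varphi(\mu).
\end{equation}
Primes will denote derivatives with respect to $\mu$. Since $\varphi'=\lambda(1+\lambda)/(\lambda+\mu)^2-1$, the function $f$ is strictly concave. Also $f(0)=0$, $f'(0)>0$, and $f\le1$. Let $m_*(\lambda)$ be the point of its maximum on $[0,1]$.

Take a second parameter $m$ with $0<m<m_*$, and put $\beta=f(m)$. On $0<\mu\le m$ define
\begin{equation}
F=\beta-f(\mu),\qquad V=\sqrt{F(F+\kappa\varphi)},\qquad
Y=\frac{\beta-(1-\eta)\mu}{\lambda+\mu}=\frac{F+\rho^2\varphi}{\lambda+\mu}>0 .
\label{FVY}
\end{equation}
Define also $\sigma\ge0$, $N>0$, and a phase $\chi$ by
\begin{equation}
\kappa\sinh^2\sigma=F/\varphi,\qquad \sqrt N e^{i\chi}=\rho\cosh\sigma+iq\sinh\sigma .
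\label{sigma}
\end{equation}
It follows that
\begin{equation}
N=\rho^2+\kappa\sinh^2\sigma=\frac{\beta-(1-\eta)\mu}{\varphi}=\frac{(\lambda+\mu)^2Y}{\mu(1-\mu)},\qquad
V=\kappa\varphi\sinh\sigma\cosh\sigma .
\label{N}
\end{equation}
The two parameters are tied to the fluences by the conditions
\begin{equation}
A=\int_0^m\frac{d\mu}{V},\qquad B=\int_0^m\frac{Y\,d\mu}{V}.
\label{cond}
\end{equation}
Their solvability is proved in Sec.~\ref{sec:opt}. The relation $s=\int_0^\mu d\tilde\mu/V(\tilde\mu)$ then defines an increasing function $\mu(s)$ with $\mu_s=V$, $\mu(0)=0$, and $\mu(A)=m$. All the quantities above become functions of $s$.

Differentiation of the first two forms of $N$ in Eq.~(\ref{N}) gives
\begin{equation}
2\sigma_s=\varphi N'=Y-1+\eta-\frac{(1-2\mu)N}{\lambda+\mu}.
\label{ds}
\end{equation}
Let $z=\mu/(1-\mu)$ and $g=1-\beta-2\mu\sigma_s$. By substituting Eq.~(\ref{ds}), the last form of $N$, and $\beta=(1-\eta)\mu+(\lambda+\mu)Y$, we obtain three identities:
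\begin{equation}
1-g=(1+\lambda)Yz,\qquad
\eta-2\sigma_s-g=\frac{\lambda Y}{z},\qquad
\sqrt N=(1+\lambda)\sqrt{Yz}+\lambda\sqrt{Y/z}.
\label{ident}
\end{equation}

\subsection{The bound}

Let $c_{1,2}(t)$ solve Eqs.~(\ref{eq}) for \emph{any} controls with the fluences $A$ and $B$. Evaluate the auxiliary functions at $s=s(t)$ and put
\begin{equation}
b=e^{\sigma+i\chi}c_2,\qquad Q=|c_1|^2+|b|^2 .
\end{equation}
Since $(\rho-iq)+e^{2\sigma}(\rho+iq)=2\sqrt N e^{\sigma+i\chi}$, Eqs.~(\ref{eq}) give
\begin{equation}
\dot Q=-\Gamma_1|c_1|^2-[\Gamma_2+(\eta-2\sigma_s)\Gamma_1]\,|b|^2-2\sqrt{N\Gamma_1\Gamma_2}\;{\rm Re}(c_1^*b).
\label{Qdot}
\end{equation}
The detuning has dropped out. By Eqs.~(\ref{ident}), this can be rewritten as
\begin{equation}
(\lambda\Gamma_2-g\Gamma_1)Q-\dot Q
=(1+\lambda)\Big|\sqrt{zY\Gamma_1}\,c_1+\sqrt{\Gamma_2}\,b\Big|^2
+\lambda\Big|\sqrt{\Gamma_2}\,c_1+\sqrt{Y\Gamma_1/z}\;b\Big|^2 .
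\label{squares}
\end{equation}
Indeed, the three identities match the coefficients of $\Gamma_1|c_1|^2$, $\Gamma_1|b|^2$, and ${\rm Re}(c_1^*b)$, and the terms proportional to $\Gamma_2$ agree at once. The right side is nonnegative, so
\begin{equation}
\frac{d\ln Q}{dt}\le\lambda\Gamma_2-g\Gamma_1 .
\label{ineq}
\end{equation}

At the end of the pulses $F=0$, so $\sigma=0$ and $Q(T)=w_{res}$. The beginning needs care, because $\mu\simeq\beta s$ and the weight $e^{2\sigma}$ diverges as $1/s$. Let $t_0$ be the last moment at which $s=0$. Until then the atom stays in its initial state. The norm does not grow, so $|c_1|\le1$. The second of Eqs.~(\ref{eq}) and the Schwarz inequality then give
\begin{equation}
|c_2(t)|^2\le\frac\kappa4\Big(\int_{t_0}^t\sqrt{\Gamma_1\Gamma_2}\,dt'\Big)^2\le\frac\kappa4\,s(t)\int_{t_0}^t\Gamma_2\,dt' .
\end{equation}
Hence $b\to0$ and $Q\to1$ as $t\to t_0$.

The product $\mu\sigma$ vanishes at both ends, and integration by parts yields
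\begin{equation}
\int_0^Ag\,ds=(1-\beta)A+S,\qquad
S=2\int_0^m\sigma\,d\mu=2\int_0^m{\rm arsinh}\sqrt{\frac{F}{\kappa\varphi}}\;d\mu .
\label{S}
\end{equation}
Integrating Eq.~(\ref{ineq}) from $t_0$ to $T$, we obtain for all envelopes and chirps
\begin{equation}
\ln w_{res}\le\lambda B-(1-\beta)A-S .
\label{bound}
\end{equation}
Sudden jumps of the laser phases leave $Q$ unchanged and are covered as well.

\section{Pulse shape}
\label{sec:shape}

Equality in Eq.~(\ref{bound}) holds if and only if no part of $B$ is spent before $t_0$ and both squares in Eq.~(\ref{squares}) vanish almost everywhere afterwards. The vector $(c_1,b)$ is never zero, so the determinant $Y\Gamma_1-\Gamma_2$ of the two linear forms must vanish. Wherever the fields are on, we then need $b=-\sqrt z\,c_1$, that is,
\begin{equation}
v\equiv c_2/c_1=-\sqrt z\,e^{-\sigma-i\chi}.
\label{v}
\end{equation}

Let us show that a real detuning produces this motion. With $\Gamma_2=Y\Gamma_1$, Eqs.~(\ref{eq}) give
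\begin{equation}
\frac{2v_s}{v}=1-\eta-Y-\frac{2iD}{\Gamma_1}+(\rho-iq)\sqrt Y\Big(v-\frac1v\Big).
\label{ric}
\end{equation}
For the function (\ref{v}) the left side is $V/[\mu(1-\mu)]-2\sigma_s-2i\chi_s$. Equations (\ref{sigma}) and (\ref{N}) imply
\begin{equation}
(\rho-iq)\sqrt N\,e^{\pm(\sigma+i\chi)}=N-iq\rho\pm V/\varphi,\qquad \chi_s=q\rho\,\sigma_s/N .
\end{equation}
The last term of Eq.~(\ref{ric}) is therefore
\begin{equation}
\frac{V}{\mu(1-\mu)}+\frac{(1-2\mu)(N-iq\rho)}{\lambda+\mu}.
\end{equation}
The real part of Eq.~(\ref{ric}) now coincides with Eq.~(\ref{ds}), and the imaginary part determines $D$. The optimal fields are
\begin{equation}
\boxed{\;\frac{\Gamma_2}{\Gamma_1}=Y=\frac{\beta-(1-\eta)\mu}{\lambda+\mu},\qquad
\frac{D}{\Gamma_1}=q\rho\left[\frac{Y-1+\eta}{2N}-\frac{1-2\mu}{\lambda+\mu}\right].\;}
\label{pulses}
\end{equation}
Both ratios are bounded, and the function (\ref{v}) tends to zero as $s\to0$. It is therefore the solution with the required initial condition. The second of Eqs.~(\ref{cond}) says that the second pulse has the fluence $B$. So the bound (\ref{bound}) is attained, and the optimal ratios are unique as functions of $s$.

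The ratio $Y$ decreases strictly, so coincident pulses are never optimal. The second field must be weighted toward earlier times, as in the counterintuitive order of Ref.~\cite{CH}, although the two fields begin and end together.

The envelope $\Gamma_1(t)$ remains free. Because $\mu_{ss}=(V^2)'/2$, the function $\mu(s)$ is analytic on $[0,A]$, and so are both ratios (\ref{pulses}). Any smooth first pulse thus has a smooth optimal partner and a smooth optimal chirp. Smoothness costs nothing in the degree of stabilization.

This freedom can be used instead to remove the chirp. Equations (\ref{D}) and (\ref{pulses}) give $\Delta=\Gamma_1d(s)$ with a known function $d$. If $d$ has no zeros, choose a constant $\Delta_0$ of the same sign and let $\dot s=\Gamma_1=\Delta_0/d(s)$. The optimum is then reached at fixed laser frequencies, by pulses of finite height with sharp edges.

\section{Optimization at given fluences}
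\label{sec:opt}

\subsection{The exact optimum}

It remains to solve Eqs.~(\ref{cond}) for arbitrary $A,B>0$. Denote their right sides by ${\cal A}$ and ${\cal B}$. With $\mu=m\xi$,
\begin{equation}
{\cal A}(\lambda,m)=\int_0^1\frac{d\xi}{\sqrt{\hat F(\hat F+\kappa\hat\varphi)}},\qquad
\hat F=\int_\xi^1f'(mu)\,du,\qquad
\hat\varphi=\frac{\xi(1-m\xi)}{\lambda+m\xi}.
\end{equation}
This function is continuous for $0\le m<m_*$. Both $\hat F$ and $\hat\varphi$ decrease with $m$, so ${\cal A}$ increases strictly. At $m=m_*$ we have either $f'(m_*)=0$ or $m_*=1$. In both cases the radicand is $O((1-\xi)^2)$, and hence ${\cal A}\to\infty$ as $m\to m_*$.

At $m=0$ we have $\hat F=(1-\eta+\rho^2/\lambda)(1-\xi)$ and $\hat\varphi=\xi/\lambda$. Thus ${\cal A}(\lambda,0)$ increases with $\lambda$ from $0$ to $\infty$, and it equals $A$ at one point $\lambda_0$. For $0<\lambda\le\lambda_0$ the equation ${\cal A}=A$ has a unique root $m(\lambda)$. This root is continuous and vanishes only at $\lambda_0$.

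Along this curve ${\cal B}$ is continuous. Equations (\ref{FVY}) give $V\le(\sqrt\kappa/\rho)(\lambda+\mu)Y$ and $Y\le\beta/\lambda$, so
\begin{equation}
\frac{\rho}{\sqrt\kappa}\ln\Big(1+\frac m\lambda\Big)\le{\cal B}\le\frac{\beta A}{\lambda}.
\label{Bb}
\end{equation}
As $\lambda\to\lambda_0$, we have $\beta=f(m)\to0$ and ${\cal B}\to0$.

As $\lambda\to0$, the ratio $m/\lambda$ tends to infinity. Otherwise $m=O(\lambda)$ and $f'(m)\to\infty$ along some sequence. The estimates $\hat F\ge(1-\xi)f'(m)$ and $\hat\varphi\ge\xi(1-m)/(\lambda+m)$ would then give
\[
A\le\pi\sqrt{\frac{\lambda+m}{\kappa(1-m)f'(m)}}\to0,
\]
which is impossible. So ${\cal B}\to\infty$, and ${\cal B}$ takes every positive value.

We have proved the main result. \emph{For all $A,B>0$, Eqs.~(\ref{cond}) have a solution $(\lambda,m)$, and the maximum of the residual probability over all envelopes, delays, and chirps is}
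\begin{equation}
\boxed{\;w_{res}^{max}=\exp\big[\lambda B-(1-\beta)A-S\big]
=\exp\Big[-\int_0^m\frac{1-\beta-\eta\mu}{1-\mu}\,\frac{d\mu}{V}\Big].\;}
\label{main}
\end{equation}
\emph{It is attained by the pulses (\ref{pulses}).}

The second form follows from $g-\lambda Y=(1-\beta-\eta\mu)/(1-\mu)$. All the integrals are elliptic or elementary, since $(\lambda+\mu)^2V^2$ is a polynomial of degree at most four. If $S$ is regarded as a function of $\lambda$ and $\beta$, differentiation of Eq.~(\ref{N}) gives
\begin{equation}
\partial S/\partial\beta={\cal A},\qquad \partial S/\partial\lambda={\cal B}.
\label{stat}
\end{equation}
The first exponent in Eq.~(\ref{main}) is therefore stationary in both parameters, which makes it convenient for evaluation.

\subsection{Strong second field}

Let $\rho=1$ and $B\to\infty$ at fixed $A$. The polynomial $R=(\lambda+\mu)F$ has the value $\lambda\beta$ at zero, the quadratic coefficient $\eta$, and a simple first root at $m$. Hence
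\begin{equation}
R=\lambda\beta(1-\xi)(1-k^2\xi),\qquad k^2=\frac{\eta m^2}{\lambda\beta}<1,\qquad
(\lambda+\mu)V=\sqrt{R\,[R+\kappa\mu(1-\mu)]}.
\end{equation}
By Eq.~(\ref{Bb}), $\lambda\to0$, and then $\lambda/m\to0$ as shown above. From $R\le\lambda$ we get $V^2\le\kappa\lambda/\mu$ and $A\ge\frac23m^{3/2}(\kappa\lambda)^{-1/2}$. Therefore $m\to0$ and $\beta\to1$. Now
\begin{equation}
\frac{d\mu}{(\lambda+\mu)V}=\sqrt{\frac{m}{\kappa\lambda}}\;\frac{r(\xi)\,d\xi}{\sqrt{\xi(1-\xi)(1-k^2\xi)}},\qquad
r^2=\frac{\kappa\mu}{\beta[R+\kappa\mu(1-\mu)]}.
\label{measure}
\end{equation}
In the integrals for $A$, $B$, and $-\ln w_{res}^{max}$ this measure is multiplied, respectively, by
\[
m[\xi+o(1)],\qquad 1+o(1),\qquad
\lambda-\frac{R}{1-\mu}=\lambda\big[1-(1-\xi)(1-k^2\xi)+o(1)\big].
\]
The factor $r$ is bounded and tends to one uniformly on each interval $[\epsilon,1]$. The relative contribution of $[0,\epsilon]$ is $O(\sqrt\epsilon)$ uniformly in $k$. So $r$ may be replaced by one in the limit.

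Let ${\bf K}$ and ${\bf E}$ be the complete elliptic integrals of modulus $k$. The moments of the normalized limiting measure satisfy $\langle\xi\rangle=({\bf K}-{\bf E})/(k^2{\bf K})$ and $3k^2\langle\xi^2\rangle=2(1+k^2)\langle\xi\rangle-1$. This gives
\[
B\simeq2{\bf K}\sqrt{\frac{m}{\kappa\lambda}},\qquad A\simeq mB\langle\xi\rangle,\qquad
-\ln w_{res}^{max}\simeq\frac{\lambda B}{3}\big[1+(1+k^2)\langle\xi\rangle\big].
\]
Elimination of $\lambda$ and $m$ yields
\begin{equation}
w_i^{min}\simeq\frac{4A{\bf K}^2}{3\kappa B^2}\Big[1+k^2+\frac{k^2{\bf K}}{{\bf K}-{\bf E}}\Big],\qquad
4{\bf K}({\bf K}-{\bf E})\simeq\eta\kappa AB .
\label{cross}
\end{equation}
For $\eta>0$ we have $k\to1$, and for $\eta=0$ we have $k=0$. Thus
\begin{equation}
w_i^{min}\simeq\frac{\eta A^2}{B}\quad(\eta>0),\qquad\qquad
w_i^{min}\simeq\frac{\pi^2A}{(1+q^2)B^2}\quad(\eta=0).
\label{newas}
\end{equation}

Comparison with Eq.~(\ref{oldas}) shows that the whole term $A/B$ is removed. For $\eta>0$ ionization is reduced asymptotically by the factor $1+1/(\eta A)$. Without the non-interfering channel the power law itself changes. Equation (\ref{cross}) describes the passage between the two laws, which occurs at $\eta\kappa AB\sim1$.

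\section{Calculations for a He atom}

For the levels $1s2s$ and $1s4s$ we take the polarizabilities used in Ref.~\cite{FP}:
\begin{equation}
\begin{gathered}
\alpha_1(\omega_1)=-30.42+22.65i,\qquad \alpha_1(\omega_2)=-236.6,\qquad \alpha_{12}=38.74+53.07i,\\
\alpha_2(\omega_1)=-45.66+3.21i,\qquad \alpha_2(\omega_2)=-479.96+124.55i .
\end{gathered}
\end{equation}
They give $\eta=0.1417$ and $q=0.73$. We set $\rho=1$, as a single continuum requires; the data satisfy this to 0.1\%. Rectangular pulses of duration $\tau$ are described in Ref.~\cite{FP} by $\theta=I_1\tau$ and $x=I_2/I_1$. Their fluences are $A=11.325\,\theta$ and $B=5.499\,xA$.

Table~\ref{tab} compares Eqs.~(\ref{old}) and (\ref{main}) at equal fluences. Its entries are rounded hand evaluations of these formulas and play no part in the proofs.

\begin{table}[h]
\caption{Ionization of He by the coincident pulses of Ref.~\cite{FP}, $w_i^{(0)}$, and by the optimal pulses, $w_i^{min}$. In the last row $m$ coincides with $m_*$ to many more digits than are shown.}
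\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\theta$&$x$&$A$&$B$&$\lambda$&$m$&$w_i^{(0)}$&$w_i^{min}$\\ \hline
0.1&3&1.1325&18.68&$2.09\times10^{-3}$&0.091&6.5\%&2.8\%\\
0.1&6&1.1325&37.37&$3.95\times10^{-4}$&0.0466&3.4\%&1.1\%\\
0.1&30&1.1325&186.8&$9.1\times10^{-6}$&0.0080&0.70\%&0.14\%\\
1.2&3&13.59&224.2&$5.2\times10^{-4}$&0.060&15\%&11\%
\end{tabular}
\end{ruledtabular}
\end{table}

At $\theta=0.1$ the gain tends to $1+1/(\eta A)=7.2$ at large $x$. To reach the value 1.1\% of the second row, the coincident pulses need $x\approx19$, or about three times more energy in the second field. In the last row the gain is smaller, because most of the loss is the unavoidable decay with the width $g_+$.

According to Sec.~\ref{sec:shape}, each value of $w_i^{min}$ can be reached with a $\sin^2$ envelope of the first field. In the first row the survival probability is then 97.2\%. For comparison, coincident $\sin^2$ pulses give 70--75\% at a constant detuning \cite{FP}, and 93.5\% with a detuning that follows the intensity.

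Each value can also be reached without a chirp. For He, Eq.~(\ref{D}) reads $\Delta=D-0.336\,\Gamma_1-0.977\,\Gamma_2$. Since $N\ge1$, Eq.~(\ref{pulses}) gives $D\le q\Gamma_2/2=0.365\,\Gamma_2$ for $\mu\le1/2$. The function $d(s)$ is thus strictly negative whenever $m\le1/2$, which holds in all four rows.

\section{Hydrogen and additional levels}

For the pair $2s$, $5s$ of hydrogen, the data of Ref.~\cite{FP} give $\eta=0.065$, and $A=1.36$ at $\theta=0.1$. In the two-level approximation the limiting gain is then about 12. However, the level $5d$ is degenerate with $5s$. Let us show that the bound (\ref{bound}) extends to any finite group of upper levels.

For such a group $c_2$ in Eqs.~(\ref{eq}) becomes a vector ${\bf c}$, and $\rho$ and $q$ become real vectors ${\bm\rho}$ and ${\bf q}$. The factor $\Gamma_2+\eta\Gamma_1+2iD$ becomes $\Gamma_2\hat M+\Gamma_1\hat\eta+2i\hat D$. Here $\hat D(t)$ is any Hermitian matrix, and $\hat M$ and $\hat\eta$ are real and symmetric. We assume that $\hat M$ is positive definite and normalize $\Gamma_2$ so that the largest eigenvalue of $\hat M$ is one. Let the scalar $\eta$ be the smallest eigenvalue of $\hat\eta$, let
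\begin{equation}
\rho^2={\bm\rho}^T\hat M^{-1}{\bm\rho},\qquad q^2={\bf q}^T\hat M^{-1}{\bf q},
\end{equation}
and suppose as before that $\eta\le1$ and $0<\rho\le1$.

Put $Q=|c_1|^2+e^{2\sigma}|{\bf c}|^2$ and $b^2=e^{2\sigma}{\bf c}^\dagger\hat M{\bf c}\le e^{2\sigma}|{\bf c}|^2$. By the Schwarz inequality,
\[
e^\sigma\big|({\bm\rho}\cosh\sigma+i{\bf q}\sinh\sigma)^T{\bf c}\big|\le\sqrt N\,b .
\]
With Eqs.~(\ref{ident}), the left side of Eq.~(\ref{squares}) is then at least
\[
[\lambda\Gamma_2+(1+\lambda)zY\Gamma_1]\,|c_1|^2+[(1+\lambda)\Gamma_2+\lambda Y\Gamma_1/z]\,b^2-2\sqrt{N\Gamma_1\Gamma_2}\,|c_1|\,b .
\]
This is again a sum of two squares. The treatment of the end points is unchanged, so Eq.~(\ref{bound}) holds.

For the $2s$, $5s$, $5d$ data of Ref.~\cite{FP} one finds $\rho=1$, $q\approx0.16$, and $\eta\approx0.014$. In particular, no pulse shaping can make ionization in that model fall faster than $1/B$ at fixed $A$. For several upper levels we claim only the bound, and not that it is attained.

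\section{Population transfer}

The two-level construction also maximizes the final population $w_2=|c_2(T)|^2$. Take $\beta>\max f$ and let $\mu$ run over the whole interval $[0,1]$, so that $m$ is replaced by 1 in Eqs.~(\ref{cond}) and (\ref{S}). The identities of Secs.~\ref{sec:bound} and \ref{sec:shape} remain valid for $0<\mu<1$. Integration of Eq.~(\ref{ineq}) up to a moment with $s<A$ gives
\[
\ln|c_2|^2\le\ln Q-2\sigma\le\lambda B-(1-\beta)s-2(1-\mu)\sigma-2\int_0^\mu\sigma\,d\tilde\mu .
\]
As $s\to A$, the term $(1-\mu)\sigma$ vanishes. After the first pulse has ended, $|c_2|$ cannot grow. For the pulses (\ref{pulses}) we have $|c_2|^2=\mu e^{-2\sigma}Q$, so both inequalities become equalities in the limit. Therefore
\begin{equation}
w_2^{max}=\exp\big[\lambda B-(1-\beta)A-S\big]\qquad(m=1).
\label{transfer}
\end{equation}

The parameters again exist for all $A,B>0$. At any $\lambda$, the integral ${\cal A}$ decreases from $\infty$ to $0$ as $\beta$ grows from $\max f$, which fixes a continuous function $\beta(\lambda)$. The inequality $V\ge\beta-1$ gives $\beta\le1+1/A$. Equation (\ref{Bb}) with $m=1$ then shows that ${\cal B}$ takes all positive values as $\lambda$ runs over $(0,\infty)$.

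An elementary formula results if the fluences are free too. Let $\rho=1$ and $\eta>0$, so that $\max f<1$. By Eq.~(\ref{stat}), $S$ is now concave in $\beta$, and $S(\lambda,\beta)+(1-\beta)A\ge S(\lambda,1)$ at $\beta=\beta(\lambda)$. The upper bound uses only the first of Eqs.~(\ref{cond}). Hence $\ln w_2\le\lambda B-S(\lambda,1)$ for every $\lambda>0$. Conversely, the optimal pulses with $\beta=1$ give $\ln w_2\ge-S(\lambda,1)$. Letting $\lambda\to0$, we find that the supremum of $\ln w_2$ is $-S(0,1)$.

At these parameters $\kappa\sinh^2\sigma=\eta\mu/(1-\mu)$ and $S=2\int_0^\infty(1-\mu)\,d\sigma$. The substitution $u=\tanh\sigma$ gives
\begin{equation}
\sup w_2=\exp\Big(-\frac{2\arctan\nu}{\nu}\Big),\qquad \nu=\sqrt{\frac{1+q^2}{\eta}-1},
\label{sup}
\end{equation}
with the limiting value $e^{-2}$ at $\nu=0$.

For $q=-6$ and $\eta=1/16$, $1/4$, and $1$, this equals 0.882, 0.782, and 0.626. The numerical optimization of Ref.~\cite{SP1}, in which the detuning was held at the trapping condition, gave 0.870, 0.753, and 0.569.

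As a check, take $q=\eta=0$, $\rho=1$, and $\beta=1+\lambda$, and write $\cos2\vartheta=1/(1+2\lambda)$. Equations (\ref{cond}) with $m=1$ then reduce to $A=B$ and $\frac14(A+B)\sin2\vartheta=\frac\pi2-2\vartheta$. This is the equation for the optimal mixing angle obtained in Ref.~\cite{SP2}.

\section{Conclusion}

We have found the best stabilization that two pulses of given fluences can produce in a pair of levels coupled through the continuum. Equation (\ref{main}) gives its value, Eq.~(\ref{pulses}) gives the pulses, and the identity (\ref{squares}) proves that no other envelopes or chirps do better. For a strong second field the optimal pulses remove, to leading order, the loss caused by populating the broad quasienergy state. They can be smooth, or, in the He examples, free of chirp. The same solution determines the largest population transfer through the continuum.

These statements are exact within the model (\ref{model}). The model omits above-threshold ionization, spontaneous decay, and averaging over the laser focus. By the scaling of Sec.~\ref{sec:scal}, the intensities and detunings of the optimal pulses can be lowered by stretching the pulses, as long as they remain short compared with the natural lifetimes of the levels.

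\end{document}
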